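\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\ux}{{\underline x}}
\newcommand{\uy}{{\underline y}}
\newcommand{\uz}{{\underline z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}

\begin{document}

\title[Existence of non-regular $g$-measures]{A short proof of the existence theorem for non-regular $g$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira, Gallo and Paccaut proved that a Ces\`aro limit of the chain generated by a $g$-function is compatible with that function whenever it gives no mass to the discontinuities. We derive this theorem, in full generality, from one linear inequality between probabilities of cylinders. Its only tool is the monotone class theorem. It needs no martingale convergence, no portmanteau theorem and no approximation of $g$.

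As a complement, we give a single short proof, under weaker assumptions, of their two theorems on variable length memory chains.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns stationary processes on a finite alphabet whose next symbol is drawn according to a prescribed function $g$ of the whole past. They go back to the chains with complete connections of the 1930s \citep{DF}, and their laws have been called $g$-measures since \citet{Keane}. A continuous $g$ always admits a $g$-measure. A discontinuous one may admit none, and one would like to know how small the set $\D_g$ of its discontinuities has to be.

\citet{GP} obtained existence when $\D_g$ has negative topological pressure, under a positivity assumption. The main theorem of \citet[Theorem 1]{FGP} is more general: run the chain from a fixed past, average its shifts and take a weak limit; if the limit does not charge $\D_g$, it is a $g$-measure. Their proof rests on martingale convergence. Closely related criteria are known for non-Feller Markov processes \citep{Lasserre,Attali} and for piecewise continuous maps \citep{Kry}. There, the work consists in passing to a weak limit in the integral of a discontinuous function.

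\vspace{0.3cm}

Our purpose is to show that neither device is needed. Consider the following property of a measure:
\begin{quote}
\emph{whenever the past lies in the cylinder $C$, the symbol $a$ has conditional probability at least $c$.}
\end{quote}
It is expressed by linear inequalities between cylinder probabilities, so it survives averaging and weak limits, however irregular $g$ may be. The conditional probabilities of the limit therefore dominate $g$ at almost every continuity point. Two probability vectors, one of which dominates the other, are equal, and this ends the proof.

\vspace{0.3cm}

Section \ref{sec:main} gives the definitions and the existence theorem. Section \ref{sec:vlmc} is a complement on variable length memory chains, on which the existence theorem does not depend. In Section \ref{sec:remarks} we compare our arguments with earlier ones and say what is borrowed from them. The proofs are in Section \ref{sec:proofs}.

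\section{$g$-functions and the existence theorem}\label{sec:main}

\subsection{Notation}
We keep the notation of \citet{FGP}. Let $A$ be a finite set, let $\XX=A^{\mathbb Z}$ carry the product topology, and let $(Ty)_n=y_{n+1}$. We write $y_m^n=y_m\ldots y_n$ and $[a]_0=\{y:y_0=a\}$. The \emph{past} of $y$ is $\uy=y_{-\infty}^{-1}$. Any left-infinite sequence, such as the concatenation $\ux u$ of a past with a finite string, is reindexed so as to be a past, and a set of pasts is identified with the corresponding subset of $\XX$.

The $\sigma$-algebras $\F^{[m,n]}$, $\F^{\le n}$ and $\F^{\ge n}$ are generated by the indicated coordinates, and $\F^-=\F^{\le-1}$. An event is \emph{local} if it depends on finitely many coordinates. Its indicator is then continuous, so its probability passes to weak limits. A \emph{past cylinder} is an event $\{y:y_{-n}^{-1}=w\}$ with $n\ge1$ and $w\in A^n$.

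\subsection{$g$-functions and compatible measures}
A \emph{$g$-function} assigns to each past $\uy$, measurably, a probability vector $(g(\uy a))_{a\in A}$. Zero entries are allowed. We denote by $\D_g$ the Borel set of pasts at which this vector is discontinuous. The set $\M_T(g)$ consists of the stationary ($T$-invariant) probability measures $\mu$ such that, for $\mu$-almost every $y$,
\begin{equation}\label{eq:compatible}
\EE_\mu(\ind_{[a]_0}\mid\F^-)(y)=g(\uy a)\qquad\text{for all }a\in A.
\end{equation}

\subsection{The existence theorem}
For a past $\ux$, let $\mu^{\ux}$ be the law of the chain started from $\ux$. Under it, $\uy=\ux$ almost surely, and $y_0^{n-1}$ equals a given string $u=u_0^{n-1}$ with probability
\[
g_n(\ux u):=\prod_{j=0}^{n-1}g(\ux u_0^j)\qquad(g_0:=1).
\]
Put $\mu^{\ux,-i}=\mu^{\ux}\circ T^{-i}$ for $i\ge0$. By these definitions,
\begin{equation}\label{eq:step}
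\mu^{\ux,-i}(B\cap[a]_0)=\sum_{u\in A^i:\ \ux u\in B}g_i(\ux u)\,g(\ux ua)=\int_B g(\uy a)\,\mu^{\ux,-i}(dy),\qquad B\in\F^-.
\end{equation}
A \emph{candidate measure} $\bar\mu^{\ux}$ is any subsequential weak limit of
\[
\bar\mu^{\ux,-k}:=\frac1k\sum_{i=0}^{k-1}\mu^{\ux,-i}
\]
as $k\to\infty$. There is at least one, since $\XX$ is compact.

\begin{Theo}\label{theo:exist}
Every candidate measure $\mu=\bar\mu^{\ux}$ is stationary and satisfies \eqref{eq:compatible} almost everywhere outside $\D_g$. In particular, if $\bar\mu^{\ux}(\D_g)=0$, then $\bar\mu^{\ux}\in\M_T(g)$.
\end{Theo}

The second sentence is exactly Theorem 1 of \citet{FGP}. The first can also be extracted from their argument, so our contribution here is the proof.

\section{A complement on variable length memory chains}\label{sec:vlmc}

The \emph{context length} $\ell(\uy)$ is the least $n\ge1$ such that the vector $(g(\uz y_{-n}^{-1}a))_{a\in A}$ does not depend on $\uz$, and is infinite if there is no such $n$. Put
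\[
L_n=\{y:\ell(y_{-\infty}^{n-1})>n\}\in\F^{[0,n-1]},\qquad
G=\{y:y\in L_n\text{ for only finitely many }n\}.
\]
On $G$, the chain eventually stops consulting its initial past. Recall that a stationary measure $\mu$ is \emph{weak Bernoulli} if
\[
\beta(n):=\sup\frac12\sum_{i,j}\bigl|\mu(A_i\cap B_j)-\mu(A_i)\mu(B_j)\bigr|\longrightarrow0,
\]
where $(A_i)$ and $(B_j)$ range over the finite partitions of $\XX$ into events of $\F^-$ and of $\F^{\ge n}$ respectively.

\begin{Theo}\label{theo:uniq}
Suppose that $g>0$ and that $\mu^{\ux}(G)>0$ for some past $\ux$. Then $\M_T(g)$ has at most one element, and this element, if it exists, is weak Bernoulli.
\end{Theo}

\begin{Cor}\label{cor}
Suppose that $\bar\mu^{\ux}(\ell<\infty)=1$, or that $\sup_{\uz}\mu^{\uz}(L_n)\to0$. Then $\bar\mu^{\ux}\in\M_T(g)$. Suppose in addition that $g>0$, and that either $\EE_{\bar\mu^{\ux}}\ell<\infty$ or $\mu^{\uz}(G)>0$ for some $\uz$. Then $\bar\mu^{\ux}$ is the only element of $\M_T(g)$, and it is weak Bernoulli.
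\end{Cor}

The corollary contains Theorems 2 and 3 of \citet{FGP}. For uniqueness, the former assumes $\inf g>0$ together with $\EE_{\bar\mu^{\ux}}\ell<\infty$, and it does not assert the weak Bernoulli property. The latter assumes $g>0$ and $\mu^{\uz}(G)=1$ for every $\uz$.

\section{Some remarks on earlier proofs}\label{sec:remarks}

\subsection{The martingale proof}
\citet{FGP}, who acknowledge an unpublished note of S.~Friedli, represent the conditional probability as the limit of the ratios $\mu(y_{-l}^{-1}a)/\mu(y_{-l}^{-1})$. This takes the martingale convergence theorem and a check that the denominators are almost surely positive. They then bound the ratios on both sides by means of the variations of $g$, discarding boundary terms of the Ces\`aro sums.

The idea of carrying a bound on a cylinder over to the limit comes from that proof: the case $B=\XX$ of our inequality \eqref{eq:key} is essentially their lower bound. What we change is to keep the cylinder and the constant fixed while an event $B$ varies. This bounds the conditional probability itself, so the ratios and their convergence disappear. Normalisation then makes the upper bound unnecessary.

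\subsection{The portmanteau proof}
The shortest other route we know is the Krylov--Bogolyubov argument as it is used for quasi-Feller processes; see \citet{Lasserre} for this class and \citet[Section 2]{Attali} for a recent version of the argument. In our setting it averages \eqref{eq:step} for local $B$, passes to the limit, and ends with the monotone class theorem. The passage to the limit quotes the following form of the portmanteau theorem \citep[Section 2]{Bill}: if $\nu_k\to\mu$ weakly, then $\int h\,d\nu_k\to\int h\,d\mu$ for every bounded measurable $h$ that is continuous $\mu$-almost everywhere.

That statement is the only place where the hypothesis $\mu(\D_g)=0$ is used, so it holds the whole difficulty. To prove it, one approximates $h$, or the indicators of its level sets, by continuous functions and takes a second limit under the integral. Our proof keeps the monotone class step and dispenses with the portmanteau step: no limit of integrals of $g$, or of approximations of $g$, is taken. We do borrow two classical ingredients, the telescoping proof of stationarity and the use of infima over shrinking neighbourhoods, that is, of the lower semicontinuous envelope.

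\subsection{The restriction to continuity points}
It cannot be dropped from Theorem \ref{theo:exist}, as a degenerate case of the renewal example discussed by \citet{FGP} shows. On $A=\{0,1\}$, let $g(\uy1)$ be $1$ at the all-zero past $\underline0$ and $0$ elsewhere, so that $\D_g=\{\underline0\}$. From any past the chain emits at most one $1$. Every candidate is therefore the Dirac mass at the zero sequence, and \eqref{eq:compatible} fails there.

\subsection{Uniqueness and mixing}
The original proofs of the uniqueness and mixing statements in Corollary \ref{cor} call on theorems of \citet{JO}, \citet{JS}, \citet{TvH} and \citet{Tho}. We use instead a minorisation of Doeblin type, read directly from the contexts. Its combination with martingale convergence is the familiar mechanism of the zero-two laws for Markov chains \citep{Der,TvH}, which we write out in full.

\section{Proofs}\label{sec:proofs}

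We use the monotone class theorem in its basic form: a family of sets which contains an algebra, and is closed under increasing and decreasing limits of sequences, contains the $\sigma$-algebra generated by that algebra.

\begin{proof}[Proof of Theorem \ref{theo:exist}]
By telescoping, $|\bar\mu^{\ux,-k}(T^{-1}B)-\bar\mu^{\ux,-k}(B)|\le1/k$. So $\mu\circ T^{-1}$ and $\mu$ agree on local events, and $\mu$ is stationary.

Write $p_a=\EE_\mu(\ind_{[a]_0}\mid\F^-)$. Fix $a\in A$ and a past cylinder $C$, and let $c=\inf_{\uz\in C}g(\uz a)$. By \eqref{eq:step}, each $\nu=\mu^{\ux,-i}$ satisfies
\begin{equation}\label{eq:key}
\nu(B\cap C\cap[a]_0)\ge c\,\nu(B\cap C)
\end{equation}
for all local $B\in\F^-$. Both events in \eqref{eq:key} are local, so the inequality passes to the averages and then to $\nu=\mu$. By the monotone class theorem, it holds for $\mu$ and all $B\in\F^-$. For $B=\{p_a<c\}$ it reads $\int_{B\cap C}(p_a-c)\,d\mu\ge0$, which forces $\mu(B\cap C)=0$. Thus $p_a\ge c$ almost everywhere on $C$.

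There are countably many pairs $(a,C)$. Hence, for $\mu$-almost every $y$,
\[
p_a(y)\ge\sup_{C\ni y}\ \inf_{\uz\in C}g(\uz a)\qquad\text{for all }a\in A.
\]
If $\uy\notin\D_g$, the right-hand side is $g(\uy a)$. Since $\sum_ap_a(y)=1=\sum_ag(\uy a)$ almost everywhere, we get $p_a(y)=g(\uy a)$ for all $a$, almost everywhere outside $\D_g$.
\end{proof}

The rest of this section concerns only the complement of Section \ref{sec:vlmc}. It uses two more textbook facts. By Poincar\'e's recurrence theorem, under a probability-preserving map, almost every point of a measurable set returns to that set infinitely often. By L\'evy's theorems, the conditional expectations of a bounded variable along an increasing or decreasing sequence of $\sigma$-algebras converge, almost surely and in $L^1$, to its conditional expectation given the limiting $\sigma$-algebra.

\begin{proof}[Proof of Theorem \ref{theo:uniq}]
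\emph{Step 1: a common component.} The event $G$ is a countable union of events
\[
R=\{y_0^{N-1}=w\}\setminus\bigcup_{n\ge N}L_n,\qquad N\ge1,\ w\in A^N.
\]
Fix one with $\mu^{\ux}(R)>0$. For $m\ge N$, define $R_m$ in the same way, with the union restricted to $N\le n\le m$. If $y\in R_m$, the factors $g(\uz y_0^n)$, $N\le n\le m$, do not depend on $\uz$. Hence neither does $\mu^{\uz}(E\cap R_m)/g_N(\uz w)$, for $E\in\F^{[0,m]}$. Letting $m\to\infty$, we see that the finite measures $\mu^{\uz}(\,\cdot\cap R)/g_N(\uz w)$ all agree on the local events of $\F^{\ge0}$, and therefore on $\F^{\ge0}$.

It follows that $\mu^{\uz}(R)>0$ for every $\uz$, and that the probability measure $\rho=\mu^{\uz}(\,\cdot\mid R)$ on $\F^{\ge0}$ does not depend on $\uz$. Let $t=t(\uz,\uz')=\min\{\mu^{\uz}(R),\mu^{\uz'}(R)\}>0$. For $E\in\F^{\ge0}$, both $\mu^{\uz}(E)$ and $\mu^{\uz'}(E)$ lie between $t\rho(E)$ and $1-t\rho(E^c)$, so
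\begin{equation}\label{eq:overlap}
|\mu^{\uz}(E)-\mu^{\uz'}(E)|\le1-t(\uz,\uz').
\end{equation}

\emph{Step 2: agreement on the tail.} Let $\mu,\nu\in\M_T(g)$ and $\mathcal T=\bigcap_n\F^{\ge n}$. By stationarity and iteration of \eqref{eq:compatible}, $\mu^{\uy}$ is the conditional law given $\F^-$ under both $\mu$ and $\nu$. Poincar\'e recurrence for $T\times T$, applied to the sets $\{t>1/j\}$, $j\ge1$, gives
\begin{equation}\label{eq:rec}
\limsup_{n\to\infty}t\bigl(y_{-\infty}^{n-1},(y')_{-\infty}^{n-1}\bigr)>0
\end{equation}
for $\mu\otimes\nu$-almost every $(y,y')$. So, for $\mu\otimes\nu$-almost every pair of pasts $(\uz,\uz')$, \eqref{eq:rec} holds $\mu^{\uz}\otimes\mu^{\uz'}$-almost surely. Fix such a pair, and let $E\in\mathcal T$. Then $T^nE\in\F^{\ge0}$, and by L\'evy's upward theorem
\[
\mu^{y_{-\infty}^{n-1}}(T^nE)=\mu^{\uz}(E\mid\F^{\le n-1})(y)\longrightarrow\ind_E(y)\qquad\mu^{\uz}\text{-almost surely}.
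\]
The same holds for $\uz'$. By \eqref{eq:overlap} and \eqref{eq:rec}, $|\ind_E(y)-\ind_E(y')|<1$ for $\mu^{\uz}\otimes\mu^{\uz'}$-almost every $(y,y')$. The two indicators are thus almost surely equal, and $\mu^{\uz}(E)=\mu^{\uz'}(E)$. The exceptional set of pairs $(\uz,\uz')$ does not depend on $E$. Integrating in $\uz'$, we conclude that $\mu^{\uz}=\nu$ on $\mathcal T$, for $\mu$-almost every $\uz$.

\emph{Step 3: conclusion.} Let $\delta_n(\uz)=\sup_{E\in\F^{\ge n}}|\mu^{\uz}(E)-\nu(E)|$. This is measurable, because the supremum may be restricted to local events. For $\uz$ as at the end of Step 2, put $\lambda=(\mu^{\uz}+\nu)/2$ and $f=d(\mu^{\uz}-\nu)/d\lambda$. By L\'evy's downward theorem,
\[
2\delta_n(\uz)=\EE_\lambda\bigl|\EE_\lambda(f\mid\F^{\ge n})\bigr|\longrightarrow\EE_\lambda\bigl|\EE_\lambda(f\mid\mathcal T)\bigr|=0.
\]
Hence $\int\delta_n\,d\mu\to0$. For $E\in\F^{\ge0}$, stationarity gives
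\[
|\mu(E)-\nu(E)|=|\mu(T^{-n}E)-\nu(T^{-n}E)|\le\int\delta_n\,d\mu\longrightarrow0.
\]
So $\mu=\nu$ on $\F^{\ge0}$, and by stationarity $\mu=\nu$. Finally, for partitions as in the definition of $\beta(n)$,
\[
\frac12\sum_{i,j}\bigl|\mu(A_i\cap B_j)-\mu(A_i)\mu(B_j)\bigr|
\le\int\frac12\sum_j\bigl|\mu^{\uz}(B_j)-\mu(B_j)\bigr|\,\mu(d\uz)\le\int\delta_n\,d\mu,
\]
and therefore $\beta(n)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\mu=\bar\mu^{\ux}$. Each $\mu^{\ux,-i}$ is a convex combination of the measures $\mu^{\ux u}$, $u\in A^i$. As $L_n$ is local and $\mu$ is stationary,
\[
\mu(\ell>n)=\mu(L_n)\le\sup_{\uz}\mu^{\uz}(L_n).
\]
So either of the first two hypotheses gives $\mu(\ell=\infty)=0$. Since $\D_g\subset\{\ell=\infty\}$, Theorem \ref{theo:exist} yields $\mu\in\M_T(g)$.

If $\EE_\mu\ell<\infty$, then $\sum_n\mu(L_n)<\infty$, and the Borel--Cantelli lemma gives $\int\mu^{\uz}(G)\,\mu(d\uz)=\mu(G)=1$. Under the additional hypotheses, then, $\mu^{\uz}(G)>0$ for some $\uz$, and Theorem \ref{theo:uniq} applies.
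\end{proof}

\end{document}
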